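\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Semiregular automorphisms in valency twice a prime]{A short proof that arc-transitive graphs of valency twice a prime have a semiregular automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathrm M}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GF}{{\mathrm {GF}}}
\newcommand{\ZZ}{\mathbb Z}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Giudici and Verret showed that a finite arc-transitive graph of valency $2p$, with $p$ prime, has a non-identity automorphism with all cycles of equal length. We give a shorter proof. It needs neither the structure of the exceptional quotient graphs, nor the modular representation theory of simple groups, nor the Praeger--Xu classification.
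\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs and groups are finite. We call a permutation \emph{semiregular} if it is not the identity and its cycles are of equal length. Maru\v{s}i\v{c}'s question \cite{Marusic} of whether vertex-transitive digraphs always have semiregular automorphisms led to the Polycirculant Conjecture (see \cite{seven}). The answer is positive for vertex-transitive graphs of valency three \cite{MS} or four \cite{DMMN}, and for arc-transitive graphs of prime valency \cite{GX} or of valency eight \cite{Verret}. It is negative in general: Freedman and Lee \cite{FL} recently found arc-transitive counterexamples of valency $63$. Our subject is the following theorem of Giudici and Verret \cite{GV}.

\begin{theorem}\label{theo:main}
If $p$ is a prime, then every arc-transitive graph of valency $2p$ has a semiregular automorphism.
\end{theorem}

Earlier work \cite{Giudici,GX,Xu} reduces the problem to the case where the automorphism group has an abelian minimal normal subgroup $N$ and the quotient graph has valency $2$ or $p$. In valency $2$, the proof in \cite{GV} appeals to the classification of Praeger and Xu \cite{PX}. We use a short induction instead.

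In valency $p$, we follow \cite{GV} in applying a theorem of Burness and Giudici \cite{BG} to a quotient, and in observing that $N$ is covered by its vertex stabilisers $N_v$. Giudici and Verret then bound $|N_v|$ from above, by finding triangles in the exceptional quotients and running a propagation argument in these graphs and their double covers. They bound $|N|$ from below using the $2$-modular representations of $\M_{11}$ and $\PSL_2(p)$. We bound neither order. Instead we consider $N/N_v$ as a module for a vertex stabiliser, and count the eigenvalues of one element of order $p$.

The only substantial results that we quote are Theorems~\ref{theo:known} and~\ref{theo:BG}. Both depend on the classification of finite simple groups, and both are also used in \cite{GV}.

\section{Preliminaries}

A permutation of prime order is semiregular exactly when it has no fixed point. For a group $L$ of automorphisms of a graph $\Gamma$, the quotient $\Gamma/L$ has the $L$-orbits as vertices, two distinct orbits being adjacent when some edge joins them. The pointwise stabiliser in $L$ of a set $X$ of vertices is written $L_{(X)}$.

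Part (1) of the next theorem is due to Giudici \cite{Giudici} for quasiprimitive groups and to Giudici and Xu \cite{GX} for biquasiprimitive groups. Part (2) is a case of \cite[Theorem~1.1]{Xu}.

\begin{theorem}\label{theo:known}
A connected arc-transitive graph $\Gamma$ of valency $2p$, with $p$ prime, has a semiregular automorphism if either
\begin{enumerate}
\item each nontrivial normal subgroup of $\Aut(\Gamma)$ has at most two orbits, or
\item $p$ is odd and $\Aut(\Gamma)$ has a nonabelian minimal normal subgroup with at least three orbits.
\end{enumerate}
\end{theorem}

The following lemma is standard.

\begin{lemma}\label{lem:quotient}
Let $\Gamma$ be a connected $G$-arc-transitive graph of valency $k$, and let $L\trianglelefteq G$ have at least three orbits. Then no $L$-orbit contains an edge, and $\Gamma/L$ is a connected $G$-arc-transitive graph whose valency $d\geq2$ divides $k$. An element of $L$ of prime order that fixes a vertex has order at most $k/d$.
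\end{lemma}
\begin{proof}
If one edge lay inside an orbit then all would, contrary to connectedness. The quotient inherits connectedness and arc-transitivity, and $d\geq 2$ as it has at least three vertices. The $d$ orbits adjacent to $v^L$ partition the neighbours of $v$ into parts that $G_v$ permutes transitively, so each part has size $k/d$. By connectedness, a non-identity element of $L$ with a fixed vertex fixes some vertex $v$ and moves one of its neighbours. The cycle through this neighbour lies in a single part.
\end{proof}

We build automorphisms one orbit at a time, using a form of Wielandt's criterion for membership of the $2$-closure \cite[Theorem~5.6]{Wielandt}; compare \cite[Theorem~5.3]{seven}. Note that if $N$ is abelian and $X=v^N$, then $N_{(X)}=N_v$.

\begin{lemma}\label{lem:glue}
Let $N\leq\Aut(\Gamma)$ be an elementary abelian $q$-group. Suppose that, for each $N$-orbit $X$, we can choose $t_X\in N\setminus N_{(X)}$ so that $t_Y\in t_XN_{(X)}N_{(Y)}$ whenever $X$ and $Y$ are adjacent. Then $\Gamma$ has a semiregular automorphism.
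\end{lemma}
\begin{proof}
Let $t$ be the permutation that acts as $t_X$ on each orbit $X$. All its cycles have length $q$. If $X$ and $Y$ are equal or adjacent, write $t_Y=t_Xab$ with $a\in N_{(X)}$ and $b\in N_{(Y)}$. Then $t$ agrees on $X\cup Y$ with the automorphism $t_Xa=t_Yb^{-1}$. Hence $t$ maps edges to edges.
\end{proof}

\section{Normal quotients of prime valency}

This section treats the two kinds of quotient that will arise, with no assumption on the valency of $\Gamma$. We begin with cycles. The induction below is an algebraic counterpart of the familiar description of the graphs in \cite{PX} by iterated line digraphs.

\begin{proposition}\label{prop:cycle}
Let $\Gamma$ be a connected $G$-arc-transitive graph and let $N\neq1$ be an elementary abelian normal subgroup of $G$. If $\Gamma/N$ is a cycle, then $\Gamma$ has a semiregular automorphism.
\end{proposition}
\begin{proof}
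Label the $N$-orbits $X_i$, $i\in\ZZ/r\ZZ$, in cyclic order. By arc-transitivity, some $g\in G$ satisfies $X_i^g=X_{i+1}$ for all $i$. Each $N_{(X_i)}$ is a proper subgroup of $N$, because a nontrivial normal subgroup of a transitive group has no fixed point. By Lemma~\ref{lem:glue}, it suffices to apply the following with $A_i=N_{(X_i)}$.

\smallskip
\textbf{Claim:} If $A_i$, $i\in\ZZ/r\ZZ$, are proper subgroups of $N$ with $A_i^g=A_{i+1}$, then there are elements $t_i\in N\setminus A_i$ with $t_{i+1}\in t_iA_iA_{i+1}$ for all $i$.
\smallskip

We use induction on $|N:A_0|$. Put $B_i=A_iA_{i+1}$, so that $B_i^g=B_{i+1}$. If $B_0=A_0$, then the $A_i$ coincide and we take all the $t_i$ equal. If $B_0=N$, then any choice of $t_i\notin A_i$ works. Otherwise, induction gives elements $u_i\in N\setminus B_i$ with $u_i\in u_{i-1}B_{i-1}B_i$. We may therefore choose
\[
t_i\in u_{i-1}B_{i-1}\cap u_iB_i .
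\]
Both $t_i$ and $t_{i+1}$ lie in the coset $u_iB_i\neq B_i$, so $t_i\notin A_i$ and $t_{i+1}\in t_iB_i$.
\end{proof}

For the other kind of quotient we need \cite[Theorem~5]{BG}. We merge its last two cases and omit the descriptions of the graphs, which play no role here.

\begin{theorem}\label{theo:BG}
Let $\Sigma$ be a connected graph of prime valency $p$ with $n$ vertices. Let $A\leq\Aut(\Sigma)$ be arc-transitive, and suppose that each nontrivial normal subgroup of $A$ has at most two orbits. Then at least one of the following is true:
\begin{enumerate}
\item some element of $A$ of odd prime order fixes no vertex;
\item $n$ is a power of $2$;
\item $A=\M_{11}$, $p=11$ and $n=12$;
\item $p$ is a Mersenne prime and $(A,n)$ is one of
\[
\Bigl(\PSL_2(p),\frac{p^2-1}{2s}\Bigr),\quad \Bigl(\PGL_2(p),\frac{p^2-1}{2s}\Bigr),\quad \Bigl(\PGL_2(p),\frac{p^2-1}{s}\Bigr),
\]
where $s$ is a proper divisor of $(p-1)/2$ that is divisible by every prime factor of $(p-1)/2$.
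\end{enumerate}
\end{theorem}

In the next proof, the reduction to cases (3) and (4) and the inequality \eqref{eq:small} come from \cite{GV}, and the claim takes the place of the analysis of ``buddies'' there.

\begin{proposition}\label{prop:prime}
Let $\Gamma$ be a connected $G$-arc-transitive graph, and let $K$ be maximal among the normal subgroups of $G$ with at least three orbits. If $K$ is a nontrivial $2$-group and $\Gamma/K$ has prime valency $p$, then $\Gamma$ has a semiregular automorphism.
\end{proposition}
\begin{proof}
Suppose not. Let $\Sigma=\Gamma/K$ have $n$ vertices, and put $A=G/K$. By the maximality of $K$, the group $A$ is faithful on $\Sigma$ and satisfies the hypotheses of Theorem~\ref{theo:BG}. As $K$ is a $2$-group, an element as in case (1) lifts to an element of $G$ of the same order, which is semiregular. In case (2), the order of $\Gamma$ is a power of $2$, so a Sylow $2$-subgroup of $G$ is transitive and its central involutions are semiregular. Thus (3) or (4) holds.

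Let $N$ be a minimal normal subgroup of $G$ inside the centre of $K$. It is an elementary abelian $2$-group, and $N_v=N_{(X)}$ for every vertex $v$ in a $K$-orbit $X$. Each element of $N$ fixes a vertex, so $N$ is the union of the $n$ conjugate subgroups $N_{(X)}$. In particular, these are nontrivial. Fix a $K$-orbit $X$ and put $V=N/N_{(X)}$. Since the $n$ subgroups share the identity,
\begin{equation}\label{eq:small}
|V|<n.
\end{equation}

As $K$ centralises $N$, the stabiliser $H$ of $X$ in $A$ acts linearly on the $\GF(2)$-space $V$. A Sylow $p$-subgroup of $H$ is transitive on the $p$ neighbours of $X$ in $\Sigma$. It has order $p$, because $p^2$ does not divide $|A|$. Let $h$ generate it.

\smallskip
\textbf{Claim:} $h$ acts nontrivially on $V$.
\smallskip

Otherwise $h$ normalises every subgroup between $N_{(X)}$ and $N$. Since it permutes the neighbours $Y$ of $X$ cyclically, the product $N_{(X)}N_{(Y)}$ is then independent of $Y$. By transitivity, the same holds at every vertex of $\Sigma$. By connectedness, all edges $\{Y,Z\}$ of $\Sigma$ give the same product $N_{(Y)}N_{(Z)}$. This is a nontrivial normal subgroup of $G$, so it equals $N$. Now adjacent $N$-orbits lie in adjacent $K$-orbits, and have the same pointwise stabilisers in $N$ as those $K$-orbits. So the compatibility condition of Lemma~\ref{lem:glue} holds for every choice of elements outside these proper subgroups, and $\Gamma$ has a semiregular automorphism. This contradiction proves the claim.

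In case (3), it follows that $h$ has a cycle of length $11$ on the nonzero vectors of $V$. Hence $|V|\geq12=n$, contrary to \eqref{eq:small}.

In case (4), write $p=2^m-1$ with $m$ prime. The existence of $s$ excludes $p=3$ and $p=7$, so $m\geq5$. Thus $3$ divides $2^{m-1}-1=(p-1)/2$, and hence $s$. The order $|H|=|A|/n$ is $ps$ or $2ps$, and $2s<p$. By Sylow's theorem, $\langle h\rangle$ is normal in $H$, and $H$ has an element $a$ of order $3$. Subgroups of order $p$ are self-centralising in $\PGL_2(p)$, so $h^a=h^j$ where $j$ has order $3$ modulo $p$.

Consider the eigenvalues of $h$ on $V$, in an algebraic closure of $\GF(2)$. By the claim, and since $p$ is odd, one of them has order $p$. They are permuted by $\lambda\mapsto\lambda^2$, as $V$ is defined over $\GF(2)$, and by $\lambda\mapsto\lambda^j$, as $h$ is conjugate to $h^j$ in $H$. Modulo $p$, the numbers $2$ and $j$ have coprime orders $m$ and $3$, so they generate a group of order $3m$. Therefore $h$ has at least $3m$ distinct eigenvalues, and
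\[
|V|\geq 2^{3m}>p^3>n,
\]
again contrary to \eqref{eq:small}.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}

Suppose that $\Gamma$ is arc-transitive of valency $2p$ and has no semiregular automorphism. Then $\Gamma$ is connected, for otherwise we could permute its isomorphic components cyclically. Put $G=\Aut(\Gamma)$, and let $K$ be maximal among the normal subgroups of $G$ with at least three orbits. By Theorem~\ref{theo:known}(1), $K\neq1$. Let $N$ be a minimal normal subgroup of $G$ contained in $K$.

For $L\in\{N,K\}$, let $d_L$ be the valency of $\Gamma/L$. Every element of $L$ of prime order fixes a vertex, so Lemma~\ref{lem:quotient} shows that each prime divisor of $|L|$ is at most $2p/d_L$. As $L\neq 1$, we get $d_L\neq 2p$, and so $d_L\in\{2,p\}$.

If $d_K=p$, then $K$ is a $2$-group, which contradicts Proposition~\ref{prop:prime}. Hence $d_K=2$ and $p$ is odd. Since $\Gamma/K$ is a normal quotient of $\Gamma/N$, Lemma~\ref{lem:quotient} shows that $d_K$ divides $d_N$. Thus $d_N=2$, that is, $\Gamma/N$ is a cycle. By Theorem~\ref{theo:known}(2), the minimal normal subgroup $N$ is abelian, and so elementary abelian. This contradicts Proposition~\ref{prop:cycle}. \qed

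\begin{thebibliography}{99}

\bibitem{BG}
T.~C. Burness and M.~Giudici, Permutation groups and derangements of odd prime order, \emph{J. Combin. Theory Ser. A} \textbf{151} (2017), 102--130.

\bibitem{seven}
P.~J. Cameron, M.~Giudici, G.~A. Jones, W.~M. Kantor, M.~H. Klin, D.~Maru\v{s}i\v{c} and L.~A. Nowitz, Transitive permutation groups without semiregular subgroups, \emph{J. London Math. Soc. (2)} \textbf{66} (2002), 325--333.

\bibitem{DMMN}
E.~Dobson, A.~Malni\v{c}, D.~Maru\v{s}i\v{c} and L.~A. Nowitz, Semiregular automorphisms of vertex-transitive graphs of certain valencies, \emph{J. Combin. Theory Ser. B} \textbf{97} (2007), 371--380.

\bibitem{FL}
S.~D. Freedman and M.~Lee, An infinite family of counterexamples to the Polycirculant Conjecture, arXiv:2607.23423 (2026).

\bibitem{Giudici}
M.~Giudici, Quasiprimitive groups with no fixed point free elements of prime order, \emph{J. London Math. Soc. (2)} \textbf{67} (2003), 73--84.

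\bibitem{GV}
M.~Giudici and G.~Verret, Arc-transitive graphs of valency twice a prime admit a semiregular automorphism, arXiv:1901.00084 (2019).

\bibitem{GX}
M.~Giudici and J.~Xu, All vertex-transitive locally-quasiprimitive graphs have a semiregular automorphism, \emph{J. Algebraic Combin.} \textbf{25} (2007), 217--232.

\bibitem{Marusic}
D.~Maru\v{s}i\v{c}, On vertex symmetric digraphs, \emph{Discrete Math.} \textbf{36} (1981), 69--81.

\bibitem{MS}
D.~Maru\v{s}i\v{c} and R.~Scapellato, Permutation groups, vertex-transitive digraphs and semiregular automorphisms, \emph{European J. Combin.} \textbf{19} (1998), 707--712.

\bibitem{PX}
C.~E. Praeger and M.-Y. Xu, A characterization of a class of symmetric graphs of twice prime valency, \emph{European J. Combin.} \textbf{10} (1989), 91--102.

\bibitem{Verret}
G.~Verret, Arc-transitive graphs of valency $8$ have a semiregular automorphism, \emph{Ars Math. Contemp.} \textbf{8} (2015), 29--34.

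\bibitem{Wielandt}
H.~Wielandt, \emph{Permutation groups through invariant relations and invariant functions}, lecture notes, Ohio State University, 1969.

\bibitem{Xu}
J.~Xu, Semiregular automorphisms of arc-transitive graphs with valency $pq$, \emph{European J. Combin.} \textbf{29} (2008), 622--629.

\end{thebibliography}

\end{document}
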